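\documentclass[a4paper,12pt]{article}

\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}{Lemma}[section]
\theoremstyle{definition}
\newtheorem{Definition}{Definition}[section]
\newtheorem{Remark}{Remark}[section]

\def\e{\varepsilon}
\def\G{\Gamma}
\def\l{\lambda}
\def\pd{\partial}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\cE}{\mathcal E}
\newcommand{\cR}{\mathcal R}
\newcommand{\fm}{\mathfrak m}
\newcommand{\re}{\operatorname{Re}}

\begin{document}
\title{The vanishing viscosity limit for degenerate eikonal equations on networks with analytic potential}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
At the critical level, the eikonal equation on a network has many solutions, and its vanishing viscosity approximation need not converge. We prove that it does converge when the potential is real analytic on each edge. No assumption is made on the number, the order or the position of the minima. On the circle, this answers the selection question of Jauslin, Kreiss and Moser positively for every analytic time-independent potential. Analyticity cannot be replaced by $C^\infty$ regularity.
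\end{abstract}
\begin{description}
\item[{\bf MSC 2020}:] 35R02, 35F21, 35B40, 34E20, 34M60.
\item[{\bf Keywords}:] Vanishing viscosity, network, selection problem, ergodic problem, tunnelling, quasi-analyticity.
\end{description}

\section{Introduction}\label{intro}
Hamilton-Jacobi equations on networks describe control and traffic problems whose state is confined to a system of curves, and they have a well developed theory of viscosity solutions (see \cite{acct,im,ls,sc}). Camilli, Marchi and Schieborn \cite{cms} linked this theory to the vanishing viscosity method. They added a small diffusion on the edges, imposed Kirchhoff conditions at the vertices, and proved that the viscous solutions converge. More general Hamiltonians and error estimates were treated in \cite{ls,mo}. In all these works the limit is identified by a comparison principle. For the model equation $|\pd u|^2=V$ of \cite{cms}, this is obtained by requiring $V>0$ and prescribing boundary values.

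When comparison fails, viscosity is expected to select one solution among many. The basic example is the ergodic problem
\begin{equation}\label{intro:eq}
-\e\,\pd^2u_\e+|\pd u_\e+P|^2-V=c_\e,\qquad \min V=0 .
\end{equation}
If $V$ has several isolated zeros and $P$ is small, the limit equation has a continuum of solutions modulo constants. The question whether $u_\e$, suitably normalized, converges goes back to Jauslin, Kreiss and Moser \cite{jkm}. Positive answers are known under nondegeneracy conditions. Typically the minima of $V$ are nondegenerate and the Hessian singles out one of them (see Bessi \cite{be}, Anantharaman et al.\ \cite{aips}, Guerra and S\'anchez-Morgado \cite{gs}; see also \cite{mnt} for related selection problems). Without such conditions the problem is very unstable, as is known from the theory of multiple wells \cite{hs,si}. Recently Liu, Tran and Yu \cite{lty} showed that the limit may fail to exist.

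In this paper we prove that {\it on a network the limit always exists if $V$ is real analytic on each edge} (Theorem~\ref{main}). The Kirchhoff weights are arbitrary. The potential may jump at the vertices, vanish to any order, or vanish on whole edges. We allow $P=0$ and every subcritical $P$, and on the circle every $P$. For $P=0$ the ground state measures converge as well. To our knowledge this is the first convergence theorem for a class of problems \eqref{intro:eq} defined by regularity alone.

No finite Taylor expansion of $V$ can decide the selection. Two wells of a network may have identical neighborhoods, and then the limit depends on tunnelling. With more wells, exponentially small quantities have to be compared with exponentially small relative precision. We do not compute these quantities. We show that they cannot oscillate as $\e\to0$.

The first step reduces \eqref{intro:eq} to a matrix problem built from the transfer matrices of the edges. The second step describes these matrices for complex $k=1/\e$, up to a relative error $e^{-\eta|k|}$. The constant $\eta$ is small, so for real $k$ this error hides the tunnelling terms. The last step rests on the observation that, on rays close to the imaginary axis, $e^{-\eta|k|}$ is negligible compared with $e^{-Sk}$, however large $S$ is. On such rays the leading term of each relevant quantity can be read off, and the Phragm\'en-Lindel\"of principle carries it back to the real axis.

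Expansions in exponentials and powers are familiar from the exact WKB method \cite{ddp,vo}. We need no Borel summability, and $V$ is used only near the real edges. Our use of the Ramis-Sibuya theorem at turning points is in the spirit of Fruchard and Sch\"afke \cite{fs}. The idea of excluding oscillations by a Phragm\'en-Lindel\"of argument comes from Ilyashenko's work on the Dulac problem \cite{il}. The proof gives no formula for the limit, and it is specific to one-dimensional spaces and quadratic Hamiltonians.

Section~\ref{s2} fixes the notations and the assumptions. Section~\ref{s3} solves the viscous problem, and Section~\ref{s4} contains the a priori estimates. Convergence is proved in Section~\ref{s5}. The circle, together with a $C^\infty$ counterexample, is discussed in Section~\ref{example}. Three technical lemmas are proved in Appendix~\ref{app}.

\section{Notations and preliminary definitions}\label{s2}
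\subsection{Networks}
A network $\G$ is a finite connected union of edges $e_j$, $j\in J$, parametrized by intervals $[0,l_j]$ and glued at vertices $v_i$, $i\in I$. Every edge has two distinct endpoints, so a circle is viewed as a union of arcs. As in \cite{cms}, $Inc_i$ is the set of indices of the edges incident to $v_i$, and $\pd_j$ is the derivative along $e_j$. For $j\in Inc_i$ we set $a_{ij}=1$ if $e_j$ starts at $v_i$, and $a_{ij}=-1$ if it ends there. The space $C^2(\G)$ consists of the continuous functions which are $C^2$ on each closed edge.

\subsection{The ergodic problem}
Fix weights $\beta_{ij}>0$, real numbers $P_j$, real functions $V^j$ on $[0,l_j]$ and a point $x_0\in\G$. We look for $(u,c)\in C^2(\G)\times\R$ such that
\begin{equation}\label{HJe}
\left\{\begin{array}{ll}
-\e\,\pd_j^2u+(\pd_ju+P_j)^2-V^j(x)=c, & x\in e_j,\ j\in J,\\[3pt]
\sum_{j\in Inc_i}\beta_{ij}a_{ij}\big(\pd_ju(v_i)+P_j\big)=0, & i\in I,\\[3pt]
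u(x_0)=0.
\end{array}\right.
\end{equation}
For $P=0$, and on the circle with equal weights, the vertex condition is the Kirchhoff condition of \cite{cms}. Set
\[
p_j:=P_jl_j,\qquad S_j:=\int_0^{l_j}\sqrt{V^j}\,dx .
\]
We consider the following conditions:
\begin{align}
&V^j\in C([0,l_j])\ \text{ for all } j,\qquad \min_j\min V^j=0;\label{H0}\\
&\text{there is }\vartheta<1\text{ such that }\Big|\sum_{j\in\mathcal C}\pm p_j\Big|\le\vartheta\sum_{j\in\mathcal C}S_j\ \text{ for every cycle }\mathcal C;\label{H1}\\
&\text{each }V^j\text{ extends holomorphically to a neighborhood of }[0,l_j].\label{H2}
\end{align}
In \eqref{H1} the signs record the direction in which $\mathcal C$ runs through the edges. This is the subcriticality condition. It holds if $P=0$ or if $\G$ is a tree. An edge is called {\it flat} if $V^j\equiv0$.

\begin{Remark}\label{gauge}
Three operations leave \eqref{HJe} unchanged. We may reverse an edge and change the sign of $P_j$. We may cut an edge by a new vertex with two equal weights. Finally, we may replace $(u,P_j)$ by $(u-w,P_j+\pd_jw)$, where $w$ is continuous, affine on each edge, and $w(x_0)=0$. By the last operation we may assume, after any subdivision, that
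\begin{equation}\label{H1b}
|p_j|\le\vartheta S_j\qquad\text{for all }j\in J.
\end{equation}
Indeed, give $e_j$ the length $\vartheta S_j-p_j$ forwards and $\vartheta S_j+p_j$ backwards. By \eqref{H1} no closed path has negative length. It suffices to let $w(v_i)$ be the distance from a fixed vertex to $v_i$, plus a constant. If $P=0$, no change is needed.
\end{Remark}

\subsection{Quasi-functions}
The large parameter $k$ ranges over the Riemann surface of the logarithm. We fix an integer $r\ge1$ and set $h:=k^{-1/r}$. We write $F\approx G$ if $|F-G|\le Ce^{-\eta|k|}$ for some $C,\eta>0$ and all large $|k|$ under consideration, uniformly in the other variables. For positive quantities, $F\asymp G$ means that $F/G$ and $G/F$ are bounded. Finally, $F\sim G$ means $F/G\to1$.

\begin{Definition}
Let $U\subset\C^d$ be open. A {\it bounded quasi-function} of $(h,w)$, $w\in U$, is a finite family of bounded holomorphic functions $G_\nu$ on $\Sigma_\nu\times U$. Here the $\Sigma_\nu$ are open sectors covering a punctured neighborhood of $h=0$, and $G_\nu\approx G_{\nu'}$ on the overlaps. A {\it quasi-function} is a bounded one multiplied by an integer power of $h$. We write $G(h,w)$ for any of its determinations.
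\end{Definition}

Up to shrinking the sectors and $U$, quasi-functions are stable under sums, products, rotations of $h$, and differentiation or integration in $w$. They remain quasi-functions when $r$ is replaced by a multiple. If $G$ is a bounded quasi-function, so is $e^G$. If $|G|\ge|h|^N$, then $1/G$ is a quasi-function. We use the following classical result, for functions with values in the Banach space of bounded holomorphic functions on $U$ (see \cite[Ch.~7]{ba} or \cite{fs}).

\begin{Theorem}[Ramis-Sibuya]\label{RS}
All determinations of a quasi-function $G$ have the same asymptotic expansion $\hat G=\sum_{n\ge-N}g_n(w)h^n$, uniformly in $w$, with bounded holomorphic coefficients. The expansion is Gevrey of order $1/r$. In particular, $\hat G=0$ implies $G\approx0$.
\end{Theorem}

\section{The viscous eikonal equation on networks}\label{s3}
Set $k=1/\e$ and $\mu=-k^2c$. As in \cite{cms}, we use the logarithmic transformation. The function $u$ solves the equation in \eqref{HJe} on $e_j$ if and only if $\phi=\exp(-k(u+P_jx))$ solves
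\begin{equation}\label{lin}
\phi''=(k^2V^j-\mu)\phi\qquad\text{on }[0,l_j].
\end{equation}
The transfer matrix
\[
T_j(k,\mu)=\begin{pmatrix}A_j&B_j\\ \ast&D_j\end{pmatrix}
\]
maps $(\phi,\phi')(0)$ to $(\phi,\phi')(l_j)$. It is entire in $(k,\mu)$ and has determinant $1$. If $\phi>0$ on $[0,l_j]$, then
\begin{equation}\label{Bj}
B_j=\phi(0)\phi(l_j)\int_0^{l_j}\phi^{-2}dx .
\end{equation}
For $k>0$, let $\mu_D(k)$ be the least Dirichlet eigenvalue of \eqref{lin} among all edges. Positive solutions exist on all closed edges exactly when $\mu<\mu_D(k)$. In that case $B_j>0$, positive boundary values determine a positive solution, and
\[
\phi'(0)=\frac{\phi(l_j)-A_j\phi(0)}{B_j},\qquad \phi'(l_j)=\frac{D_j\phi(l_j)-\phi(0)}{B_j}.
\]
Thus, apart from the normalization, \eqref{HJe} is equivalent to the following: $\mu<\mu_D(k)$, and the vector $\Psi_i=e^{-ku(v_i)}$ satisfies $K(k,\mu)\Psi=0$, where
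\begin{equation}\label{K}
(K\Psi)_i:=\sum_{j\in Inc_i}\frac{\beta_{ij}}{B_j}\big(A_{ij}\Psi_i-e^{-ka_{ij}p_j}\Psi_{i'}\big).
\end{equation}
Here $v_{i'}$ is the other endpoint of $e_j$, and $A_{ij}$ equals $A_j$ if $a_{ij}=1$ and $D_j$ otherwise.

\begin{Theorem}\label{exist}
Assume \eqref{H0}. For every $\e>0$, problem \eqref{HJe} has a unique solution $(u_\e,c_\e)$. It depends continuously on $\e$ and on $V$.
\end{Theorem}
\begin{proof}
For $\mu<\mu_D(k)$ the matrix $K$ is irreducible, with nonpositive off-diagonal entries. By the Perron-Frobenius theorem it has exactly one eigenvalue $\kappa$ with a positive eigenvector. This eigenvalue is simple, and it lies between the least row sum and the least diagonal entry. We have
\begin{equation}\label{var}
\frac{A_j}{B_j}=\min\Big\{\int_0^{l_j}\big(\phi'^2+(k^2V^j-\mu)\phi^2\big)dx:\ \phi(0)=1,\ \phi(l_j)=0\Big\},
\end{equation}
and similarly for $D_j/B_j$. Moreover $B_j$ decreases with $\mu$, by Sturm comparison. Hence the entries of $K$ are nonincreasing in $\mu$, and $\kappa$ is strictly decreasing.

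As $\mu\to-\infty$ the row sums tend to $+\infty$. As $\mu\uparrow\mu_D(k)$, some $B_j$ tends to $0$, while $D_j$ and $A_j$ tend to negative limits. A diagonal entry then tends to $-\infty$. So $\kappa$ has exactly one zero. This zero and its normalized eigenvector depend continuously on $(k,V)$.
\end{proof}

From now on we write $\mu(k):=-k^2c_{1/k}$.

\section{A priori estimates for viscous equations}\label{s4}
\subsection{Real viscosity}
\begin{Theorem}\label{lip}
Assume \eqref{H0} and \eqref{H1b}. There are $c_0,C>0$ such that, for large $k=1/\e$:
\begin{itemize}
\item[i)] $|\det K(k,\mu)|\ge c_0$ for all $\mu\le-1$;
\item[ii)] $-1<\mu(k)<\mu_D(k)$, and $c_\e\to0$ as $\e\to0$;
\item[iii)] $|\pd_ju_\e|\le C$ on every edge.
\end{itemize}
\end{Theorem}
\begin{proof}
{\it Step 1: Bounds on $\det K$ and $c_\e$.}
Let $\mu=-1$. By \eqref{var}, $A_{ij}/B_j\ge\coth l_j$. On a flat edge we have $p_j=0$ and $1/B_j=1/\sinh l_j<\coth l_j$.

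On any other edge, consider the solution with $\phi(0)=0$ and $\phi'(0)=1$. It is increasing, $\phi(x)\ge x$, and
\[
\phi(x')\ge\tfrac12\,\phi(x)\exp\Big(k(x'-x)\min_{[x,x']}\sqrt{V^j}\Big)\qquad\text{for }x<x'.
\]
Using Riemann sums we get $B_j\ge e^{k(S_j-o(1))}$, so $e^{k|p_j|}/B_j\to0$.

Hence the row sums of $K$ are bounded below by a positive constant, for $\mu=-1$ and, by monotonicity, for $\mu\le-1$. Gershgorin's theorem gives i) and $\mu(k)>-1$. For every interval $E$ contained in an edge,
\begin{equation}\label{muD}
\mu_D(k)\le k^2\max_EV+\pi^2/|E|^2 .
\end{equation}
So $\mu_D(k)=o(k^2)$, and ii) follows.

{\it Step 2: Bound on $\pd_ju_\e$.}
Let $|V+c_\e|\le m^2$. The function $q=\pd_ju_\e+P_j$ solves $\e q'=q^2-V^j-c_\e$. Where $q>m$, we have $\e(q-m)'\ge(q-m)^2$. Since $q$ does not blow up on the edge, $q(0)\le m+\e/l_j$. In the same way $-q(l_j)\le m+\e/l_j$. The outgoing slopes at each vertex are thus bounded above, and the Kirchhoff condition bounds them below. At an interior extremum of $q$ we have $q^2\le m^2$. This proves iii).
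\end{proof}

\subsection{Complex viscosity}
Assume now \eqref{H2}. If some edge is flat, set $\gamma:=0$. Otherwise set $\gamma:=4/(n_*+2)$, where $n_*\ge1$ is the highest order of a zero of the functions $V^j$. By \eqref{muD} with $|E|\asymp k^{-\gamma/2}$,
\begin{equation}\label{lambda}
\l(k):=k^{-\gamma}\mu(k)\quad\text{is bounded for large }k.
\end{equation}

On a non-flat edge, let $n\ge0$ be the order of $V^j$ at the initial point $x=0$. Then
\[
z(x):=\int_0^x\sqrt{V^j}=\xi(x)^{(n+2)/2},
\]
where $\xi$ is a conformal coordinate near $0$, with $\xi(0)=0$ and $\xi'(0)>0$. We call the edge {\it short} if, for some $\rho\ge100S_j$, this coordinate is valid on a neighborhood of the disc $|\xi|\le\rho^{2/(n+2)}$, and the disc contains the edge. All sufficiently small segments issuing from a given point of a non-flat edge are short. By compactness, there are arbitrarily fine subdivisions of $\G$ in which every edge, suitably oriented, is flat or short.

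The next lemma is proved in Appendix~\ref{app}. It is the only place where analyticity enters in an essential way.

\begin{Lemma}\label{short}
Let $e_j$ be short and let $M>1$. Let $r$ be a multiple of $n+2$ with $r\gamma\in\Z$, and put $\mu=\l k^\gamma$ with $|\l|<M$. There are scalar quasi-functions $L^0_j,L^1_j=O(|k|^2)$ and matrix quasi-functions $X_j,Y_j$ of $(h,\l)$ such that $L_j:=L_j^0+L_j^1\log k$ has the following properties.
\begin{itemize}
\item[i)] For some $\eta>0$, uniformly for $0\le\arg k\le\pi/2$,
\[
T_j=e^{-L_j}\big(X_j+O(e^{-\eta|k|})\big)+e^{L_j}\big(Y_j+O(e^{-\eta|k|})\big).
\]
\item[ii)] For real $k\to\infty$, $L_j/k\to-S_j$ uniformly in $\l$. For real $\l$, the expansions of $L_j^0$ and $L_j^1$ have real coefficients.
\item[iii)] For $\l=-1$ and large real $k$, we have $|e^{L_j}B_j|\ge 1/(Ck)$.
\end{itemize}
\end{Lemma}

\section{The vanishing viscosity limit}\label{s5}
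\begin{Theorem}\label{main}
Assume \eqref{H0}--\eqref{H2}. As $\e\to0$, the whole family $u_\e$ converges uniformly on $\G$. The limit is a viscosity solution of $|\pd_ju+P_j|^2=V^j$ on every edge. If $P=0$, the probability measures
\[
\frac{e^{-2u_\e/\e}\,dx}{\int_\G e^{-2u_\e/\e}\,dx}
\]
also converge weakly.
\end{Theorem}

For the proof we introduce a class of functions of $k$ which do not oscillate. Let $\cE$ be the real vector space spanned by the functions
\[
k^s\quad(0<s\le1),\qquad k^s\log k\quad(0\le s<1),\qquad s\text{ rational}.
\]
An element $\Lambda\in\cE$ is {\it damping}, with {\it rate} $S$, if $\Lambda/k\to-S<0$. A {\it monomial} is a function $e^{\Lambda(k)}(\log k)^b$ with $\Lambda\in\cE$ and $b\in\R$. The ratio of two distinct monomials tends to $0$ or to $\infty$ on each ray $|\arg k|<\pi/2$. Which case occurs does not depend on the ray, because $\re k^s>0$ for $0\le s\le1$. A function of real $k$ is {\it negligible} if it is $O(e^{-Nk})$ for every $N$.

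\begin{Definition}\label{adm}
Let $U\subset\C$ be open and invariant under conjugation. A function $F(k,\zeta)$, $\zeta\in U$, is {\it admissible} if the following holds.
\begin{itemize}
\item[i)] For each $\theta<\pi/2$, $F$ is holomorphic for $|\arg k|\le\theta$ and $|k|\ge R_\theta$. Moreover $F(\bar k,\bar\zeta)=\overline{F(k,\zeta)}$.
\item[ii)] There are damping $\Lambda^1,\dots,\Lambda^q$, a quasi-function $G(h;\tau,y,\zeta)$ with $(\tau,y)$ in a polydisc centered at $0\in\C^{1+q}$, and $\eta>0$ such that, for each $\theta<\pi/2$,
\[
\big|F(k,\zeta)-G\big(h;\,h\log k,\,e^{\Lambda^1(k)},\dots,e^{\Lambda^q(k)},\zeta\big)\big|\le C_\theta\,e^{-\eta|k|}
\]
for $0\le\arg k\le\theta$ and $|k|\ge R_\theta$.
\end{itemize}
\end{Definition}

It is essential that $\eta$ does not depend on $\theta$. Admissible functions form a real algebra which contains $h^{\pm1}$ and $e^\Lambda$ for every damping $\Lambda$. They are stable under $\pd_\zeta$, after shrinking $U$, and under $\frac1{2\pi i}\oint_{|\zeta|=\rho}\cdot\,d\zeta$.

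We need three lemmas. The first is the key to the argument. The other two are elementary, and are proved in Appendix~\ref{app}.

\begin{Lemma}\label{key}
Let $F(k)$ be admissible and independent of $\zeta$. On the real axis, either $F$ is negligible, or $F\sim a\,\fm$ for a monomial $\fm$ and a real number $a\ne0$.
\end{Lemma}
\begin{proof}
Multiplying by a power of $h$, we may assume that $G$ is bounded. Expand
\[
G=\sum_\alpha G_\alpha(h,\tau)\,y^\alpha .
\]
After substitution, $y^\alpha=e^{\alpha\cdot\Lambda}$, whose rate is $\alpha\cdot S$. Only finitely many $\alpha$ have rate at most a given number $N$. By the Cauchy estimates, the other terms add up to $O(e^{-N\re k})$ on each ray $0\le\arg k<\pi/2$.

Group the multi-indices according to the class of $\alpha\cdot\Lambda$ modulo $\Z\log h$. Each class is finite. Its contribution has the form $e^{\Lambda}g(h,\tau)$, with $\Lambda\in\cE$ and $g$ a bounded quasi-function. Write $\hat g=\sum g_{st}h^s\tau^t$.

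If $\hat g=0$, we call the class {\it null}. By Theorem~\ref{RS}, in this case $g\approx0$ in all directions. Otherwise, among the nonzero $g_{st}$, take those with $s+t$ minimal and then the one with $t$ maximal. Since $\tau=h\log k$, the contribution of the class is asymptotic, on every ray, to $g_{st}\,e^\Lambda h^{s+t}(\log k)^t$. Different classes give different monomials.

Suppose that some class is not null. Among the leading terms of the non-null classes there is a dominant one, say $a\,\fm$ with $a\in\C\setminus\{0\}$. Let $S$ be its rate and put $N:=S+1$. The error in Definition~\ref{adm} and the finitely many null classes of rate at most $N$ contribute $O(e^{-\eta'|k|})$, where $\eta'>0$ does not depend on the ray. Choose $\theta<\pi/2$ with
\[
N\cos\theta<\eta' .
\]
On the ray $\arg k=\theta$ all these errors are $O(e^{-N\re k})=o(\fm)$. Hence $F/\fm\to a$ on this ray, and by symmetry $F/\fm\to\bar a$ on $\arg k=-\theta$.

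The function $F/\fm$ is of exponential type in the sector $|\arg k|\le\theta$, $|k|\ge R_\theta$, whose opening is less than $\pi$. By the Phragm\'en-Lindel\"of principle it is bounded there. By Lindel\"of's theorem, a bounded holomorphic function with limits along both sides of a sector has the same limit throughout the sector (see \cite[\S5.6]{ti}). Thus $a$ is real and $F\sim a\,\fm$ on the real axis.

If all classes are null, fix any $N$ and choose $\theta$ in the same way. Then $e^{Nk}F$ is bounded on the two rays, hence on the real axis.
\end{proof}

\begin{Lemma}\label{puiseux}
Let $\Delta(h,\l)$, $|\l|<M$, be a quasi-function with $\hat\Delta\ne0$. Let $\l(h)$ be real and continuous for small $h>0$, with $|\l(h)|\le M-1$ and $\Delta(h,\l(h))\approx0$. Then for every integer $N\ge1$ there is a real polynomial $\l_*$ in a root of $h$ such that $\l(h)=\l_*+O(h^N)$.
\end{Lemma}

\begin{Lemma}\label{roots}
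Let $t(k)$ be continuous for large real $k$, with $e^{-Ck}\le t(k)\le e^{Ck}$. If $t(k)$ is a root of a monic polynomial with admissible coefficients, then $t\sim a\,\fm$ for a monomial $\fm$ and some $a>0$.
\end{Lemma}

\begin{proof}[Proof of Theorem \ref{main}]
Fix $x\in\G$. By Remark~\ref{gauge} we may assume that $x_0=v_1$ and $x$ are vertices, that every edge is flat or short, and that \eqref{H1b} holds. By \eqref{lambda} we can fix $M\ge2$ with $|\l(k)|\le M-2$ for large $k$.

We apply Lemma~\ref{short} to all short edges, with a common $r$. If $e_j$ is flat, then $\gamma=0$, $p_j=0$, and $T_j$ is an entire function of $\l$ alone. For such an edge we set $L_j=0$, $X_j=T_j$ and $Y_j=0$.

{\it Step 1: Expansion of the eigenvalue.}
Set
\[
K^\sharp:=\Big(\prod_jB_j\Big)K,\qquad \Theta:=\det K^\sharp,\qquad N_0:=\#I .
\]
By \eqref{K}, the entries of $K^\sharp$ are entire. Each of them is a linear combination of products containing exactly one factor for each $j$, and this factor is an entry of $T_j$ or $e^{\pm kp_j}$. Therefore $\Theta\prod_je^{N_0L_j}$ is a polynomial in the entries of the matrices $e^{L_j}T_j$ and in the functions $e^{L_j\pm kp_j}$.

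Let $\Delta(h,\l)$ be the quasi-function obtained from this polynomial by replacing $e^{L_j}T_j$ by $X_j$ and, for the short edges, $e^{L_j\pm kp_j}$ by $0$. Lemma~\ref{short} and \eqref{H1b} give
\[
\Theta\prod_je^{N_0L_j}\approx\Delta\qquad\text{for real }k.
\]
At $\l=-1$ the left-hand side equals $\det K\prod_j(e^{L_j}B_j)^{N_0}$. By Theorem~\ref{lip}~i) and Lemma~\ref{short}~iii), its modulus is at least $k^{-C}$. Hence $\hat\Delta\ne0$.

On the other hand $\Theta(k,\mu(k))=0$, and $\l(k)$ is continuous by Theorem~\ref{exist}. We apply Lemma~\ref{puiseux} and replace $r$ by a multiple. This gives a real polynomial $\l_*(h)$ such that $\l(k)=\l_*(h)+O(k^{-4})$. From now on we substitute
\begin{equation}\label{sub}
\mu=k^\gamma\big(\l_*(h)+\zeta k^{-3}\big),\qquad |\zeta|<1 .
\end{equation}
The eigenvalue $\mu(k)$ corresponds to a value $\zeta(k)\to0$.

The expansion of $\Delta$ is still nonzero after this substitution. Otherwise $\pd_\l^i\hat\Delta(h,\l_*(h))=0$ for all $i$. The first nonzero coefficient of $\hat\Delta$ would then vanish to infinite order at $\l_*(0)$, which is impossible.

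{\it Step 2: The transfer matrices are admissible up to a monomial.}
Since $L_j^0,L_j^1=O(|k|^2)$, the Cauchy estimates show that they vary by $O(|k|^{-1})$ as $\zeta$ ranges over the unit disc. So the terms of order at most $0$ in their expansions do not depend on $\zeta$. Let $\Lambda_j$ be the sum of the unbounded terms in the expansion of $L_j$. By Lemma~\ref{short}~ii), for a short edge $\Lambda_j$ belongs to $\cE$ and is damping with rate $S_j$. For a flat edge $\Lambda_j=0$. Moreover
\[
L_j=\Lambda_j+E_j,\qquad E_j=G_j^0+(h\log k)\,G_j^1,
\]
where $G_j^0$ and $G_j^1$ are bounded quasi-functions of $(h,\zeta)$. By Lemma~\ref{short}~i),
\[
e^{\Lambda_j}T_j=e^{-E_j}X_j+e^{2\Lambda_j}e^{E_j}Y_j+O(e^{-\eta|k|})\qquad\text{for }0\le\arg k\le\theta<\pi/2,
\]
with $\eta$ independent of $\theta$. The left-hand side is holomorphic in $(k,\zeta)$ and real for real arguments. So its entries are admissible.

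Let $\cR$ be the real algebra generated by the entries of $T_j$ and $\pd_\mu T_j$ and by $e^{\pm kp_j}$, for $j\in J$. We have shown that for every $F\in\cR$ the function $e^{-Ck}F$ is admissible on $|\zeta|<1/2$, if $C$ is large.

{\it Step 3: Elimination of the eigenvalue.}
Let $y_1,\dots,y_q$ be the functions $e^{2\Lambda_j}$ and $e^{\Lambda_j\pm kp_j}$ of the short edges. By \eqref{H1b} their exponents are damping. By Steps 1 and 2, the admissible function $\Theta\prod_je^{N_0\Lambda_j}$ is represented, in the sense of Definition~\ref{adm}, by
\[
e^{E}\Big(\Delta+\sum_ly_l\,G_l\Big),\qquad E:=-N_0\sum_jE_j,
\]
where the $G_l$ are quasi-functions of $(h;\tau,y,\zeta)$.

Let $\delta(\zeta)h^N$, with $\delta\not\equiv0$, be the first term of $\hat\Delta$. Replace each variable $y_l$ by $h^{-N'}y_l$, with $N'$ large. The exponents remain damping. Then $\tilde\Theta:=h^{-N}\Theta\prod_je^{N_0\Lambda_j}$ is represented by
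\[
e^E\big(\delta(\zeta)+h\,G'\big),
\]
where $E$ and $G'$ are bounded quasi-functions.

Choose $\rho\in(0,1/2)$ such that $\delta\neq0$ on $|\zeta|=\rho$. Then $1/\tilde\Theta$ is admissible near this circle. By Rouch\'e's theorem, for large real $k$ the function $\tilde\Theta(k,\cdot)$ has a fixed number $d$ of zeros $\zeta_1(k),\dots,\zeta_d(k)$ in $|\zeta|<\rho$, counted with multiplicity. One of them is $\zeta(k)$.

Let $F\in\cR$, and let $\tilde F=e^{-Ck}F$ be admissible. The power sums
\[
\sum_{l=1}^d\tilde F(k,\zeta_l(k))^s=\frac1{2\pi i}\oint_{|\zeta|=\rho}\tilde F^s\,\frac{\pd_\zeta\tilde\Theta}{\tilde\Theta}\,d\zeta,\qquad s=1,\dots,d,
\]
are admissible. By Newton's identities, $\tilde F(k,\zeta(k))$ is a root of a monic polynomial with admissible coefficients. It is continuous in $k$ and polynomially bounded. Lemma~\ref{roots} now gives the following statement.
\begin{equation}\label{nonosc}
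\begin{gathered}
\text{If $F\in\cR$ and $F(k,\mu(k))\ge e^{-Ck}$ for some $C$ and all large $k$,}\\
\text{then $F(k,\mu(k))\sim a\,\fm(k)$ for a monomial $\fm$ and some $a>0$.}
\end{gathered}
\end{equation}

{\it Step 4: Convergence of $u_\e$.}
Let $\mu=\mu(k)$ and $\Psi_i=e^{-ku_\e(v_i)}$, so that $\Psi_1=1$. By Theorem~\ref{lip}~iii) and \eqref{Bj}, all the $\Psi_i$ and $B_j$ lie between $e^{-Ck}$ and $e^{Ck}$.

The matrix $\operatorname{diag}(\Psi)^{-1}K^\sharp\operatorname{diag}(\Psi)$ has zero row sums. It is the Laplacian of a directed graph in which each edge of $\G$ carries, in both directions, a weight at least $e^{-Ck}$. By the matrix-tree theorem, all entries in the first column of its adjugate are equal to the total weight $\omega$ of the spanning trees rooted at $v_1$. In particular $\omega\ge e^{-C'k}$.

Let $F_i\in\cR$ be the $(i,1)$ entry of the adjugate of $K^\sharp$. Then $F_i(k,\mu(k))=\omega\Psi_i$, so \eqref{nonosc} applies to every $F_i$. Hence
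\begin{equation}\label{asym}
e^{-ku_\e(v_i)}=\frac{F_i}{F_1}\sim a_i\,\fm_i(k)
\end{equation}
for some $a_i>0$ and some monomial $\fm_i$. Since $k^{-1}\log\fm_i$ has a finite limit, $u_\e(v_i)$ converges. In particular $u_\e(x)$ converges.

The point $x$ was arbitrary and the $u_\e$ are equi-Lipschitz, so the convergence is uniform. As $c_\e\to0$, the usual stability of viscosity solutions shows that the limit solves the equation on each edge.

{\it Step 5: Convergence of the measures.}
Let $P=0$ and $\phi=e^{-ku_\e}$. Differentiating \eqref{lin} in $\mu$, with the Cauchy data $\chi=(\phi,\phi')(0)$ held fixed, we find
\[
I_j:=\int_{e_j}\phi^2dx=\det\big(\pd_\mu T_j\,\chi,\ T_j\,\chi\big).
\]
If $e_j$ goes from $v_i$ to $v_{i'}$, then $F_1B_j\chi=(B_jF_i,\,F_{i'}-A_jF_i)$. So $F_1^2B_j^2I_j$ is the value at $\mu(k)$ of an element of $\cR$, and it is at least $e^{-Ck}$. We apply \eqref{nonosc} to this element, to $F_1$ and to $B_j$. It follows that each $I_j$ is asymptotic to a positive multiple of a monomial. Hence the ratios $I_j/\sum_{j'}I_{j'}$ converge. The subdivision can be taken as fine as we wish, so the measures converge weakly.
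\end{proof}

\begin{Remark}
By \eqref{asym}, for every $x\in\G$ there is $\alpha>0$ such that $u_\e(x)-u(x)=O(\e^\alpha)$.
\end{Remark}

\subsection{Example: the circle}\label{example}
Consider the problem
\begin{equation}\label{circle}
-\e u''+(u'+P)^2-V(x)=c\quad\text{on }\R/\Z,\qquad u(0)=0,
\end{equation}
with $\min V=0$. The function $u'+P$ is a stationary solution of the forced viscous Burgers equation of \cite{jkm}.

\medskip\noindent\texttt{Fact 1.} {\it If $V$ is real analytic, then $u_\e$ converges uniformly for every $P\in\R$.}

If $|P|<\int\sqrt V$, this is Theorem~\ref{main}. Let $|P|\ge\int\sqrt V$. The maximum principle bounds $c_\e$ and then $u_\e'$. So it suffices to show that $(u'+P)^2=V+c$ has only one viscosity solution $(u,c)$ with $u(0)=0$. Necessarily $c\ge0$. If $c=0$, integration over the circle forces $u'+P=\operatorname{sgn}(P)\sqrt V$. If $c>0$, then $u'+P$ does not vanish and cannot jump upwards, so it has constant sign. Then $c$ is determined by $\int\sqrt{V+c}=|P|$, and $u$ is determined as well.

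\medskip\noindent\texttt{Fact 2.} {\it There is $V\in C^\infty(\R/\Z)$ for which, with $P=0$, $u_\e$ has no limit.}

Non-convergence was discovered in \cite{lty}. We give a short example in order to show that \eqref{H2} cannot be weakened to $C^\infty$. By even reflection and scaling, it suffices to treat the network with the single edge $[0,1]$, where the Kirchhoff condition is the Neumann condition. We take $V=\sin^2(\pi x)+W$, with $W\ge0$ smooth and vanishing to infinite order at $0$ and $1$.

Suppose first that $W=0$ on $[0,a]\cup[1-b,1]$ and $W>0$ on $(a,b)$, for some $0<a<b\le1/10$. We claim that
\begin{equation}\label{flea}
\liminf_{\e\to0}\big(u_\e(0)-u_\e(1)\big)>1/2 .
\end{equation}
Put $g_\e(x)=u_\e(x)+u_\e(1-x)$ and $\phi=e^{-ku_\e}$. Computing the Wronskian of $\phi(x)$ and $\phi(1-x)$, we obtain
\begin{equation}\label{wr}
-u_\e'(x)-u_\e'(1-x)=k\int_0^xW(y)\,e^{k(g_\e(x)-g_\e(y))}dy,\qquad 0\le x\le b .
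\end{equation}
Any subsequential limit $u$ is a viscosity solution of $|u'|^2=V$. Thus, for some $x_*\in[0,1]$, we have $u'=\sqrt V$ on $(0,x_*)$ and $u'=-\sqrt V$ on $(x_*,1)$.

If $a<x_*<1-a$, the limit of $g_\e$ is strictly increasing just to the right of $a$. The right-hand side of \eqref{wr} is then unbounded, against Theorem~\ref{lip}. If $x_*\ge1-a$, then $u(1-x)-u(x)$ is strictly decreasing on $[a,b]$, whereas \eqref{wr} makes it nondecreasing. So $x_*\le a$, and $u(0)-u(1)\ge\frac2\pi\cos\frac\pi{10}>\frac12$. This proves \eqref{flea}.

Now let $w_n\ge0$ be smooth and positive exactly on $(4^{-n-2},2\cdot4^{-n-2})$ for odd $n$, and exactly on the mirror image of this interval for even $n$. Set $W_n=\sum_{m\le n}\delta_mw_m$, with $\delta_m>0$. By \eqref{flea} and its mirror image, there is $\e_n<1/n$ such that the solution associated with $W_n$ satisfies
\[
(-1)^{n+1}\big(u_{\e_n}(0)-u_{\e_n}(1)\big)>1/2 .
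\]
By Theorem~\ref{exist}, this inequality persists if the later coefficients are small enough. Choosing them inductively, we obtain $W=\lim W_n$ in $C^\infty$ for which it holds for all $n$.

\appendix
\section{Appendix}\label{app}
\begin{proof}[Proof of Lemma \ref{short}]
We drop the index $j$. The variable $z$ ranges over the Riemann surface of the logarithm, with $0<|z|\le\rho$. Then $x=x(z)$ is a holomorphic function of $z^{2/(n+2)}$, and we put $\sqrt V:=dz/dx$. We have $|x|\asymp|z|^{2/(n+2)}$ and $|V|\asymp|x|^n$. Both $x$ and $\sqrt V$ are invariant under $z\mapsto ze^{2\pi ir}$. The endpoint $x=l$ corresponds to $z=S\le\rho/100$.

{\it Step 1: The Riccati equation.}
Set $Z=kz$. For a solution $\psi$ of \eqref{lin}, write $\psi'/\psi=-k\sqrt V(1+\sigma)$. Then
\begin{equation}\label{ric}
\frac{d\sigma}{dZ}=2\sigma+\sigma^2-\alpha_1(1+\sigma)+\alpha_2,\qquad
\alpha_1=\frac{V'}{2kV^{3/2}},\quad \alpha_2=\frac{\mu}{k^2V},
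\end{equation}
and
\[
|\alpha_1|\le\frac C{|Z|},\qquad |\alpha_2|\le CM\,|k|^{\gamma-\frac4{n+2}}\,|Z|^{-\frac{2n}{n+2}} .
\]
Recall that $\gamma\le4/(n+2)$ and $\gamma<2$. So there is $R$ such that $|\alpha_1|+|\alpha_2|\le1/8$ whenever $|Z|\ge R/3$ and $|k|$ is large.

Call a path in this region {\it descending} if $\re\dot Z\le-1/2$, where the dot denotes the derivative with respect to the arc length $t$ in the $Z$-plane. Along such a path, as long as $|\sigma|,|\tilde\sigma|\le1/4$, two solutions of \eqref{ric} satisfy
\begin{equation}\label{contr}
\frac{d}{dt}|\sigma|\le-\frac34|\sigma|+\frac54\big(|\alpha_1|+|\alpha_2|\big),\qquad
\frac{d}{dt}|\sigma-\tilde\sigma|\le-\frac38|\sigma-\tilde\sigma| .
\end{equation}
In particular the bound $|\sigma|\le1/4$ is preserved. Moreover, two solutions obeying it on a descending path of length at least $c|k|$ satisfy $\sigma\approx\tilde\sigma$ at the end of the path.

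{\it Step 2: The recessive solution.}
Let $\theta\in\frac{2\pi}{100}\Z$ and $|\arg k-\theta|<1/10$. Let $\psi$ be a solution with $\sigma=0$ at $z_*=\frac\rho2e^{-i\theta}$. Consider the simply connected region
\[
\Omega_k:=\{z:\ |kz|\ge R,\ |z|\le2S,\ |\arg(kz)|\le9\pi/8\}.
\]
For $z\in\Omega_k$, take the polygonal path with vertices
\[
kz_*,\qquad \rho|k|/4,\qquad Z+2|Z|(1\pm i),\qquad Z,
\]
where the sign is that of $\arg Z$. This path stays at distance at least $|Z|/3$ from the origin, and it is descending. Hence $|\sigma|\le1/4$ on $\Omega_k$, and $\psi$ has no zeros there.

The paths for two values of $\theta$ coincide from $\rho|k|/4$ on, over a length at least $\rho|k|/8$. So, up to $\approx$, the function $\sigma$ on $\Omega_k$ does not depend on the choice of $\theta$.

Normalize $\psi$ by $\psi=1$ at $Z=R$, and denote it by $\psi_{k,\mu}$. For each $\theta$ it is holomorphic in $(k,\l)$. The construction is invariant under $(k,\theta)\mapsto(ke^{2\pi ir},\theta+2\pi r)$. Between the point $Z=R$ and $x=0$ we have
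\[
|x|\le C|k|^{-2/(n+2)},\qquad |k^2V-\mu|\le C|k|^{4/(n+2)} .
\]
By Gronwall's lemma, the transfer matrix of this segment is polynomially bounded. Therefore $\psi(0)$ and $\psi'(0)$ are quasi-functions of $(h,\l)$.

{\it Step 3: The values at the other endpoint.}
Let $|z|=S$ and let $k$ have any argument. Choose $k'\in ke^{2\pi i\Z}$ with $|\arg(k'z)|\le\pi+1/4$. Let $m^*(z;k,\mu)$ be the logarithmic derivative of $\psi_{k',\mu}$ at $x(z)$. Here $\mu$ is kept fixed, which only rotates $\l$.

Any two choices solve the same equation \eqref{ric}, and both satisfy $|\sigma|\le1/4$ on the horizontal segment from $Z+S|k|/10$ to $Z$. By Step 1, $m^*$ is well defined up to $\approx$. For the same reason it is invariant, up to $\approx$, under $z\mapsto ze^{2\pi ir}$. Thus $m^*(S;k,\mu)$ is a quasi-function of $(h,\l)$ of size $O(|k|)$. So is the integral of $m^*dx$ over any fixed arc of $|z|=S$, as one sees by cutting the arc into small pieces.

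For $|\arg k-\theta|<1/10$ define
\[
L_\theta:=\int_{z=R/k}^{z=Se^{-i\theta}}\frac{\psi'}{\psi}\,dx+\int_{z=Se^{-i\theta}}^{z=S}m^*\,dx .
\]
The first integral is taken in $\Omega_k$ and the second along $|z|=S$. Then $L_\theta=O(|k|)$ for each $\theta$. By Cauchy's theorem and Step 2, $L_\theta\approx L_{\theta'}$ on overlapping sectors. If $0\le\arg k\le\pi/2$, the arc lies in $\Omega_k$, so $L_\theta\approx\log\psi(l)$. Finally,
\[
L_{\theta+2\pi r}(ke^{2\pi ir})-L_\theta(k)\approx\Pi:=\int_{z=S}^{z=Se^{2\pi ir}}m^*\,dx ,
\]
and $\Pi$ is a quasi-function. Put
\[
L^1:=\frac{\Pi}{2\pi ir},\qquad L^0:=L_\theta-L^1\log k .
\]
Then $L^0$ is invariant, up to $\approx$, when $h$ turns once around the origin. So $L^0$ and $L^1$ are quasi-functions of size $O(|k|^2)$, and
\[
\log\psi(l)\approx L=L^0+L^1\log k\qquad\text{for }0\le\arg k\le\pi/2 .
\]

For real $k$ take $\theta=0$. Then $\log\psi(l)=-\int_R^{kS}(1+\sigma)\,dZ$. The coefficients $\alpha_1,\alpha_2$ tend to $0$ uniformly for $z$ in compact subsets of $(0,\rho]$. By \eqref{contr}, $\sigma\to0$ uniformly on compact subsets of $(0,S]$. Hence $L/k\to-S$. If $\l$ is real, then $\psi$ is real, and so are the coefficients of the expansion of $L$. This proves ii).

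{\it Step 4: The transfer matrix.}
The function $\tilde\psi:=\psi_{ke^{-i\pi},\mu}$ solves the same equation \eqref{lin}. Its Cauchy data at $0$ are quasi-functions, because they are obtained from those of $\psi$ by rotating $h$ and $\l$. So the Wronskian $\mathcal W=\psi\tilde\psi'-\psi'\tilde\psi$ is a quasi-function.

The point $kz=iR$ belongs to both $\Omega_k$ and $\Omega_{ke^{-i\pi}}$. At that point
\[
\mathcal W=\psi\tilde\psi\,k\sqrt V\,(2+\sigma+\tilde\sigma).
\]
Integrating along $|Z|=R$ gives $|\log\psi|+|\log\tilde\psi|\le CR$ there. Hence $|\mathcal W|\asymp|k|^{2/(n+2)}$, and $1/\mathcal W$ is a quasi-function.

Let $0\le\arg k\le\pi/2$. Then $z=S$ also lies in both regions. The logarithmic derivatives $m$ and $\tilde m$ of $\psi$ and $\tilde\psi$ at $x=l$ satisfy
\[
m\approx m^*(S;k,\mu),\qquad \tilde m\approx m^*(S;ke^{-i\pi},\mu).
\]
The difference of these two quasi-functions has modulus $\asymp|k|$ in all directions, so its inverse is a quasi-function. Since $\mathcal W=\psi(l)\tilde\psi(l)(\tilde m-m)$, the transfer matrix is
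\[
T=\frac1{\psi(l)(\tilde m-m)}\begin{pmatrix}1\\ \tilde m\end{pmatrix}\big(-\psi'(0),\ \psi(0)\big)
+\frac{\psi(l)}{\mathcal W}\begin{pmatrix}1\\ m\end{pmatrix}\big(\tilde\psi'(0),\ -\tilde\psi(0)\big).
\]
This gives i).

If $k$ is real and $\l=-1$, then $\psi$ is convex where it is positive. At $Z=R$ we have $\psi=1$ and $\psi'<0$, so $\psi(0)\ge1$. The formula for $T$ gives $e^LB\approx\psi(0)/(\tilde m-m)$, and iii) follows.
\end{proof}

\begin{proof}[Proof of Lemma \ref{puiseux}]
Dividing by a power of $h$, we may assume that $\hat\Delta=\sum_{n\ge0}\delta_n(\l)h^n$ with $\delta_0\not\equiv0$. The accumulation points of $\l(h)$ as $h\to0$ form a connected set of zeros of $\delta_0$. So $\l(h)$ tends to a zero $\l_0$ of $\delta_0$. Let $d$ be its order.

The truncation $\sum_{n<dN}\delta_n(\l)h^n$ is holomorphic near $(0,\l_0)$. By the theorems of Weierstrass and Puiseux, it equals a nonvanishing function times $\prod_{l=1}^d(\l-\l_l(h))$, where the $\l_l$ are convergent Puiseux series. Hence
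\[
\min_l|\l(h)-\l_l(h)|=O(h^N).
\]
Remove from each $\l_l$ its terms of order at least $N$. Two distinct polynomials obtained in this way differ by much more than $h^N$. By continuity, a single one of them, $\l_*$, satisfies $\l(h)-\l_*=O(h^N)$ for all small $h$. It is real because $\l(h)$ is real.
\end{proof}

\begin{proof}[Proof of Lemma \ref{roots}]
Let $\sum_{i=0}^dc_i(k)t^i=0$, with $c_d=1$. By Lemma~\ref{key}, each $c_i$ is negligible or satisfies $c_i\sim a_i\fm_i$ with $a_i\ne0$. Let $\mathcal I$ be the set of indices of the second kind. The bounds on $t$ give
\[
\sum_{i\in\mathcal I}c_it^i=o(t^d).
\]
So, for each large $k$, the largest term of this sum is comparable with another one. This means that $t(k)$ lies within a fixed factor of one of the finitely many monomials $(\fm_i/\fm_{i'})^{1/(i'-i)}$.

The ratio of two distinct monomials tends to $0$ or $\infty$, and $t$ is continuous. Therefore $t\asymp\fm$ for a single monomial $\fm$. Divide the equation by the dominant monomial among the $\fm_i\fm^i$, $i\in\mathcal I$. We see that the accumulation points of $t/\fm$ are roots of a nonzero polynomial. They form a connected subset of $(0,\infty)$, so $t/\fm$ has a positive limit.
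\end{proof}

\end{document}
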